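\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\mathrm{rev}}

\title{Logarithmic distortion in automorphism groups of full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect shuffle shifts the digits of the position of a card. For this reason a cut of $N$ cards can be made from $O(\log N)$ shuffles and one-card cuts. We exhibit a similar phenomenon for reversible cellular automata, and show that the automorphism group of every nontrivial full shift has a finitely generated subgroup containing an element $g$ of infinite order such that $g^N$ has word length $O(\log N)$. This rate is best possible. It improves the bound $O(\log^4 N)$ of Callard and Salo, and answers a question of Cyr, Franks, Kra and Petite. It follows that the automorphism group of a nontrivial full shift does not embed in that of any subshift of zero entropy.
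\end{abstract}

\maketitle

\section{Introduction}

A dealer who may only move the top card of a deck to the bottom needs $N$ moves to cut $N$ cards. If perfect shuffles and their inverses are allowed too, then $O(\log N)$ moves can be enough. The explanation lies in the description of a shuffle in terms of digits, on which Amarra, Morgan and Praeger \cite{AMP} base their analysis of the ``power case'' of generalised shuffle groups. We write $[m]=\{0,\dots,m-1\}$.

\begin{thm}[{\cite[Lemmas 2.2 and 3.1]{AMP}, see also \cite{MM}}]\label{thm:digits}
Let $k,m\geqslant2$, and identify each card in $[k^m]$ with its string of $m$ digits in base $k$. The standard shuffle $\sigma$ with $k$ piles shifts this string cyclically by one place. It fixes the last card, and multiplies every other card by $k$ modulo $k^m-1$.
\end{thm}

Set the last card aside, and let $\gamma$ be the cut $i\mapsto i+1$. Then $\sigma\gamma\sigma^{-1}=\gamma^k$. So if $N$ has digits $d_0,\dots,d_r$ in base $k$, Horner's rule gives
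\begin{equation}\label{eq:horner}
\gamma^N=\gamma^{d_0}\,\sigma\gamma^{d_1}\,\sigma\gamma^{d_2}\cdots\sigma\gamma^{d_r}\,\sigma^{-r}.
\end{equation}

To describe this phenomenon in an arbitrary group, write $\|g\|_F$ for the length of a shortest word in $F\cup F^{-1}$ representing $g$. An element $g$ of infinite order is \emph{distorted} if $\|g^N\|_F=o(N)$ for some finite subset $F$ of the group. It is \emph{logarithmically distorted} if $\|g^N\|_F=O(\log N)$; such elements are also called exponentially distorted. The bound $o(\log N)$ is impossible, since balls in $\langle F\rangle$ grow at most exponentially. By \eqref{eq:horner}, the Baumslag--Solitar group $\BS(1,k)$ has a logarithmically distorted element.

The groups that concern us are the automorphism groups of subshifts, and above all the group $\aut(\Sigma^\Z)$ of reversible cellular automata over a finite alphabet $\Sigma$. Its subgroups have been studied since the work of Boyle, Lind and Rudolph \cite{BLR} and of Kim and Roush \cite{KR}. Cyr, Franks, Kra and Petite found that distortion links the algebra of such a group to the entropy of the subshift.

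\begin{thm}[\cite{CFKP}]\label{thm:CFKP}
If $X$ is a subshift and $\aut(X)$ contains a logarithmically distorted element, then $X$ has positive entropy.
\end{thm}

They asked \cite[\S5]{CFKP} whether distorted automorphisms exist at all, and whether a group with a logarithmically distorted element embeds in the automorphism group of some subshift of positive entropy. Callard and Salo answered the first question.

\begin{thm}[\cite{CS}]\label{thm:CS}
If $|\Sigma|\geqslant2$, then $\aut(\Sigma^\Z)$ contains an element $g$ of infinite order with $\|g^N\|_F=O(\log^4N)$ for some finite set $F$.
\end{thm}

They deduced that a subshift whose automorphism group contains $\aut(\Sigma^\Z)$ has lower entropy dimension at least $1/4$. This falls short of positive entropy, because Theorem~\ref{thm:CFKP} needs the exponent $1$ in place of $4$. The following form of the second question was thus left open.

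\begin{qn}\label{qn:main}
Does the automorphism group of a full shift contain a logarithmically distorted element?
\end{qn}

\subsection{Main results}

We show that the answer is yes.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\geqslant2$. There are a finite set $F\subseteq\aut(\Sigma^\Z)$, an element $g\in F$ of infinite order and a constant $C$ such that
\[ \|g^N\|_F\leqslant C\log N\qquad\text{for all } N\geqslant2. \]
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:cascade}. It shows that positive entropy can be forced by the abstract structure of a group of cellular automata.

\begin{cor}\label{cor:entropy}
If $|\Sigma|\geqslant 2$, then $\aut(\Sigma^\Z)$ has a finitely generated subgroup which embeds in $\aut(X)$ for no subshift $X$ of zero entropy. In particular, $\aut(\Sigma^\Z)$ itself has no such embedding.
\end{cor}

For sofic shifts Theorem~\ref{thm:CFKP} now has a converse.

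\begin{cor}\label{cor:sofic}
A sofic shift $X$ has positive entropy if and only if $\aut(X)$ contains a logarithmically distorted element.
\end{cor}

The generating set can also be made very simple, at the price of a less explicit element.

\begin{cor}\label{cor:simple}
The group of automorphisms of $[2]^\Z\times[3]^\Z$ generated by the permutations of the six letters and the shift of the first factor contains a logarithmically distorted element.
\end{cor}

\subsection{Shuffles and cuts on a tape}

Under the identification in Theorem~\ref{thm:digits} the shuffle is a local operation on the digit string, but the cut is not, because a carry may travel a long way. In Section~\ref{sec:counter} we give another identification, in which the digits are dealt into two piles on either side of a head. Adding $1$ and inserting a new lowest digit both become local. The first operation is our element $g$, and the second lets us compute $g^N$ by Horner's rule in time $O(\log N)$. This counter is in the spirit of the SMART machine \cite{COT}, whose use for distortion was proposed in \cite{GS} and carried out in \cite{CS}.

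In Section~\ref{sec:sim} we turn this computation into a word of comparable length. The generators permute letters or rotate circular lanes, and they play the parts of the pile permutations and the shuffle in \cite{AMP}. We use two classical devices: the real-time simulation of a stack by a cellular automaton (see \cite{KM} for reversible automata), and Bennett's method of erasing intermediate results \cite{Ben}.

The word must be correct on all configurations, including those whose workspace is occupied or too small. Proposition~\ref{prop:embed} makes an empty workspace recognisable from a single letter, and Lemma~\ref{lem:test} compares the size of the workspace with $M$ by a word of length $O(M)$. A commutator then removes all unwanted behaviour. This last step is the ``ducking'' trick of \cite{CS}.

\subsection{Summary and questions}

Theorem~\ref{thm:main} determines the least possible growth of $\|g^N\|_F$ in the automorphism group of a full shift. It does not provide an automorphism that conjugates $g$ to $g^2$, since inserting a digit changes the length of the tape. So we do not decide the following question, which is recorded in \cite{CS}.

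\begin{qn}
Does $\BS(1,2)$ embed in $\aut(\Sigma^\Z)$?
\end{qn}

The bound in Theorem~\ref{thm:CS} also holds in groups of reversible Turing machines and in the Brin--Thompson group $2V$ \cite{CS}. Our generators act on many cells at once, so our proof does not apply to those groups.

\begin{qn}
Does $2V$ contain a logarithmically distorted element?
\end{qn}

\section{Preliminaries}

Maps act on the left, and logarithms are to base $2$. For $x\in[2]$ we put $\bar x=1-x$. The sets of finite words and of nonempty finite words over $\Delta$ are $\Delta^*$ and $\Delta^+$, and $u^{\rev}$ is the reverse of $u$. A \emph{subshift} is a closed shift-invariant set $X\subseteq\Sigma^\Z$, and $\aut(X)$ is the group of homeomorphisms of $X$ that commute with the shift. We need two known embedding theorems.

\begin{lem}[\cite{KR,Snote}]\label{lem:KR}
If $X$ is an uncountable sofic shift, for example a full shift on at least two letters, then $\aut(\Sigma^\Z)$ embeds in $\aut(X)$ for every finite alphabet $\Sigma$.
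\end{lem}

\begin{lem}[\cite{Suniv}]\label{lem:univ}
The group in Corollary~$\ref{cor:simple}$ contains a copy of every finitely generated group of automorphisms of a full shift.
\end{lem}

\subsection{Local permutations and machines}

Let $\Delta$ be a finite alphabet with disjoint subsets $\Gamma$ and $H$. The letters in $\Gamma$ are \emph{quiet}, all others are \emph{active}, and those in $H$ are \emph{heads}. Let $\Omega=\Gamma^*H\Gamma^*$, and let $\Omega_n$ be the set of words of length $n$ in $\Omega$. When we read beyond either end of a word we see a special symbol $\#$.

\begin{defn}
A length-preserving permutation $\pi$ of $\Delta^+$ is \emph{local} if it fixes every word in $\Gamma^+$ and, for some $r$, the letters $\pi(u)_i$ and $\pi^{-1}(u)_i$ are fixed functions of $u_{i-r},\dots,u_{i+r}$.

A length-preserving permutation $\mu$ of $\Omega$ is a \emph{machine} if, for some $r$, both $\mu$ and $\mu^{-1}$ change only letters within distance $r$ of the head, in a way determined by the symbols within that distance.
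\end{defn}

Let $\mathcal D=[2]\times\Delta^+\times[2]$. We call $(\lambda,u,\rho)\in\mathcal D$ \emph{clean} if $\lambda=\rho=0$ and $u\in\Omega$, and we identify the set of clean elements with $\Omega$. A local permutation $\pi$ acts on $\mathcal D$ by $(\lambda,u,\rho)\mapsto(\lambda,\pi(u),\rho)$. A machine acts on the clean elements and fixes all others. Let $\mathcal K$ be the group of permutations of $\mathcal D$ generated by the local permutations and the machines.

Cutting a configuration into invariant pieces is a standard way to produce automorphisms; compare \cite{KR,Swreath}. In the version below, the cuts are made so that cleanliness can be seen at the head.

\begin{prop}\label{prop:embed}
The group $\mathcal K$ embeds in $\aut(\Sigma^\Z)$, where $\Sigma=[2]\times\Delta\times[2]$.
\end{prop}

\begin{proof}
Put $\varepsilon(\delta)=1$ if $\delta\in\Delta$ is active, and $\varepsilon(\delta)=0$ otherwise. Give the letter $(\lambda,\delta,\rho)\in\Sigma$ the left label $(\lambda,\max\{\rho,\varepsilon(\delta)\})$ and the right label $(\max\{\lambda,\varepsilon(\delta)\},\rho)$. Cut each $x\in\Sigma^\Z$ wherever the right label of a letter differs from the left label of the next. Let $X_0$ be the set of configurations all of whose pieces are finite. Every letter can be followed, and can be preceded, by a letter that creates a cut. Hence $X_0$ is dense.

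In a finite piece $(\lambda_i,u_i,\rho_i)_{i\in[n]}$ we have $\lambda_i=1$ if and only if $\lambda_0=1$ or $u_j$ is active for some $j<i$. The symmetric statement holds for $\rho_i$. So the finite pieces correspond bijectively to the elements $(\lambda_0,u,\rho_{n-1})$ of $\mathcal D$. The two outer labels of a piece depend only on $\lambda_0$, $\rho_{n-1}$ and whether $u\in\Gamma^+$, and $\mathcal K$ preserves these data. Therefore $\mathcal K$ acts on $X_0$, piece by piece, without changing the cuts. This action is faithful and commutes with the shift.

\medskip\noindent
\emph{Claim. For each generator of $\mathcal K$, the new letter at a position is determined by the old letters within a bounded distance.}\quad
A piece is clean if and only if it contains a letter $(0,h,0)$ with $h\in H$. A machine changes only letters near such a letter, so the claim holds for machines.

Let $\pi$ be local with constant $r$, let $u'=\pi(u)$, and let $\lambda_i',\rho_i'$ be the new bits. Each $u'_i$ is determined locally. Since $\pi$ fixes $\Gamma^+$ pointwise, every active letter of $u$ is within distance $r$ of an active letter of $u'$, and conversely. If $i<2r$, then the start of the piece is in view and $\lambda_i'$ can be computed directly. Suppose that $i\geqslant2r$. If $\lambda_{i-r}=1$, then either $\lambda_0=1$ or $u'$ has an active letter before position $i$, so $\lambda'_i=1$. If $\lambda_{i-r}=0$, then $\lambda_0=0$ and $u'_j$ is quiet for all $j<i-2r$, so $\lambda'_i$ is determined by $u'_{i-2r},\dots,u'_{i-1}$. The argument for $\rho'_i$ is symmetric, and the claim is proved.

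\medskip
Thus every element of $\mathcal K$ extends to a continuous shift-commuting map of $\Sigma^\Z$. Since $X_0$ is dense, the extensions form a faithful action of $\mathcal K$.
\end{proof}

\section{Digit identification for a counter on a tape}\label{sec:counter}

Call a word in $[2]^*$ \emph{reduced} if it does not begin with $0$; the empty word is reduced. Let $\mathcal Z$ be the set of quadruples $z=(s,e;U,V)$ with $s,e\in[2]$, with $U,V\in[2]^*$ and with $V$ reduced. The \emph{size} of $z$ is $e+|U|+|V|$. Define maps $P_0,P_1:\mathcal Z\to\mathcal Z$ by
\begin{equation}\label{eq:push}
\begin{aligned}
P_0(s,e;U,V)&=(s,e;0U,V),\\
P_1(s,0;U,V)&=(s,1;U,V)\qquad\text{if $U$ is reduced},\\
P_1(s,0;0U,V)&=(\bar s,0;V,10U),\\
P_1(s,1;U,V)&=(\bar s,0;V,11U).
\end{aligned}
\end{equation}
Both maps are injective and increase the size by one. The image of $P_0$ consists of the elements whose first word is not reduced. The image of $P_1$ consists of those whose first word is reduced and which have $e=1$ or a second word of length at least $2$. The remaining elements, namely the $(s,0;U,V)$ with $U$ reduced and $|V|\leqslant1$, are called \emph{roots}.

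Let $\alpha$ be the involution of $\mathcal Z$ that fixes the roots and exchanges $P_0z$ with $P_1z$ for every $z$. Let $\beta$ be the involution that fixes the elements whose second word has length at most $1$ and, for $f\in[2]$, makes the exchanges
\begin{align}
(s,1;U,1fV)&\longleftrightarrow(s,0;U,1f0V)&&\text{for all $V$},\label{eq:b1}\\
(s,0;U,10V)&\longleftrightarrow(s,0;U,11V)&&\text{for reduced $V$}.\label{eq:b2}
\end{align}
Each element of $\mathcal Z$ is covered by exactly one of these rules. Both involutions preserve size. The next lemma says that they perform the two moves of the binary reflected Gray code.

\begin{lem}\label{lem:gray}
The map $\beta$ fixes the roots, and $\beta P_0=P_0\beta$ and $\beta P_1=P_1\alpha$.
\end{lem}

\begin{proof}
The first assertion is clear, and the second holds because $\beta$ neither reads nor changes the first word. If $z$ is a root, then the second word of $P_1z$ has length at most $1$, so $\beta P_1z=P_1z=P_1\alpha z$. It remains to show that $\beta$ exchanges $P_1P_0z$ and $P_1P_1z$ for every $z\in\mathcal Z$.

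If $z=(s,0;U,V)$ with $U$ reduced, then
\[ P_1P_0z=(\bar s,0;V,10U),\qquad P_1P_1z=(\bar s,0;V,11U), \]
and \eqref{eq:b2} applies. Otherwise either $z=(s,0;0U,V)$ and we put $f=0$, or $z=(s,1;U,V)$ and we put $f=1$. In both cases $P_1z=(\bar s,0;V,1fU)$ with $V$ reduced. Hence
\[ P_1P_0z=(\bar s,0;V,1f0U),\qquad P_1P_1z=(\bar s,1;V,1fU), \]
and \eqref{eq:b1} applies.
\end{proof}

On the set $\mathcal Y=[2]\times\mathcal Z$ define
\[ a(0,z)=(1,\alpha z),\qquad a(1,z)=(0,\beta z),\qquad \iota(c,z)=(\bar c,z), \]
and, for $x\in[2]$, put $Q_x(c,z)=(x,P_{c+x}z)$, the subscript being read modulo $2$. We transfer the terms size and root from $z$ to $(c,z)$. The maps $Q_0$ and $Q_1$ are injective, and their images partition the set of elements that are not roots. So each $y\in\mathcal Y$ has a unique expression
\begin{equation}\label{eq:id}
y=Q_{x_0}Q_{x_1}\cdots Q_{x_{\ell-1}}(x_\ell,z)\qquad\text{with $z$ a root}.
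\end{equation}
For fixed $\ell$ and $z$, we identify $y$ with the card $\sum_{i=0}^{\ell}x_i2^i$ in a deck of $2^{\ell+1}$ cards. Then $Q_0$ shifts the digits and doubles the card, as the shuffle does in Theorem~\ref{thm:digits}. We now check that $a$ is the cut.

\begin{lem}\label{lem:cut}
The following hold:
\begin{enumerate}
\item $aQ_0=Q_1$ and $aQ_1=Q_0a$, and $a$ agrees with $\iota$ on the roots;
\item under the identification \eqref{eq:id}, $a$ adds $1$ modulo $2^{\ell+1}$;
\item $a$ has infinite order, and $a^{2^M}$ fixes every element of size less than $M$;
\item $\iota a\iota=a^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $aQ_0(c,z)=(1,\alpha P_cz)=(1,P_{\bar c}z)=Q_1(c,z)$. By Lemma~\ref{lem:gray},
\begin{align*}
aQ_1(0,z)&=(0,\beta P_1z)=(0,P_1\alpha z)=Q_0(1,\alpha z)=Q_0a(0,z),\\
aQ_1(1,z)&=(0,\beta P_0z)=(0,P_0\beta z)=Q_0(0,\beta z)=Q_0a(1,z).
\end{align*}
Since $\alpha$ and $\beta$ fix the roots, (1) holds. Part (2) follows by induction on $\ell$. It implies (3), because $\ell$ takes all values and is at most the size of $y$. Part (4) holds because $\alpha$ and $\beta$ are involutions.
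\end{proof}

Next we place $\mathcal Y$ on a tape. From now on $\Gamma=[2]$, and $H$ is the set of quadruples $(b,c,s,e)\in[2]^4$. The bit $b$ is spare until Lemma~\ref{lem:test}. For each $b$, represent $y=(c,(s,e;U,V))$ by the word
\[ (1^eU)^{\rev}\,h\,V\quad\text{if } s=0,\qquad\qquad V^{\rev}\,h\,1^eU\quad\text{if } s=1, \]
where $h=(b,c,s,e)$ and $1^e$ is empty if $e=0$. The length of this word exceeds the size of $y$ by one. We obtain a bijection from $[2]\times\mathcal Y$ to a set $\Omega'\subseteq\Omega$, and membership of $\Omega'$ is decided by the head and its two neighbours. We let $a$, $Q_0$ and $Q_1$ act on $\Omega'$ without changing $b$. We let $a$ fix $\Omega\setminus\Omega'$ pointwise, and let $\iota$ flip $c$ on all of $\Omega$. The relation $\iota a\iota=a^{-1}$ still holds.

Regard the words on the two sides of the head as \emph{piles}, with their top letters next to the head. Call an operation \emph{shallow} of depth $\kappa$ if it reads and replaces only the head and the top $\kappa$ letters of each pile (the whole pile if it is shorter). Whenever a rule in \eqref{eq:push} exchanges $U$ and $V$ it also flips $s$, so each word stays on its own side of the head. It follows that $P_0$ and $P_1$ are shallow, as is the operation that recognises a root or else removes the outermost $P_x$. Hence $\alpha$ is shallow, and $\beta$ is shallow by its definition. We fix a common depth $\kappa$ for $a^{\pm1}$, for $Q_0$ and $Q_1$, for the attempt to remove an outermost $Q_x$, and for the test of membership of $\Omega'$. Since $a^{\pm1}$ is shallow and preserves length, \emph{$a$ is a machine}.

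The following is our form of \eqref{eq:horner}.

\begin{lem}\label{lem:horner}
Let $0\leqslant N<2^m$ and $y\in\Omega'$. Write $y=Q_{x_0}\cdots Q_{x_{j-1}}y'$ with $j\leqslant m$ as large as possible, and let $x'_0,x'_1,\dots$ be the binary digits of $N+\sum_{i<j}x_i2^i$, least significant first. Then
\[ a^Ny=Q_{x'_0}\cdots Q_{x'_{j-1}}\,a^{x'_j}\,y'. \]
Consequently, if $|N|<2^m$ and $u\in\Omega$, then $a^Nu$ is obtained from $u$ by reading and changing only positions within distance $\kappa(2m+3)$ of the head of $u$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cut}(1), $a^Ny=Q_{x'_0}\cdots Q_{x'_{j-1}}a^{N'}y'$, where $N'=\sum_{i\geqslant j}x'_i2^{i-j}$. If $j=m$, then $N'=x'_j$. If $j<m$, then $y'$ is a root and $a^2y'=y'$. This proves the formula.

Evaluating it takes one membership test, at most $m+1$ attempts to remove a $Q_x$, at most one application of $a$, and at most $m$ applications of a $Q_x$. Together these reach at most $\kappa(2m+3)$ letters into each pile of $u$. The total length is restored at the end, so all other letters keep their positions. For negative $N$ we use $a^N=\iota a^{-N}\iota$.
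\end{proof}

\section{Linear time simulation by gates and rotations}\label{sec:sim}

Let $A=\Gamma\cup H$, and fix any abelian group structure on $A$. Consider a row of $n$ cells, numbered by $[n]$, carrying a \emph{main track} $u\in A^n$ and a \emph{difference track} $d\in A^n$. Tracks are added cell by cell. The \emph{belt} is the circle $\Z/2n\Z$, folded so that cell $i$ carries the \emph{upper} position $i$ and the \emph{lower} position $2n-1-i$.

\subsection{Stack processors}

A \emph{processor} has finite sets of states and of instructions, finitely many stacks over a finite alphabet $\Lambda$, and a \emph{probe} on the belt. It starts in a fixed state, with each stack filled with infinitely many copies of a blank letter. The probe reads the main letter of its cell when it is at an upper position, and reads $\#$ otherwise.

In one step the processor receives an instruction and removes the top letter of each stack. Depending on these, on its state and on the reading of the probe, it changes state and pushes at most two letters on each stack. The instruction may then call for a \emph{write}, which adds an element of $A$, determined by the state, to the difference entry of the cell under the probe. Finally, the instruction moves the probe by $-1$, $0$ or $1$. A \emph{program} is a finite sequence of instructions. The processor need not be reversible.

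\begin{lem}\label{lem:program}
There are a processor and a positive integer $C_1$ with the following property. For $m\geqslant1$ and $|N|<2^m$ there is a program of length at most $C_1m$ which, for every $n$ and every main track $u\in\Omega_n$, adds $a^Nu-u$ to the difference track when started with the probe at the upper position of the cell of the head.
\end{lem}

\begin{proof}
Let $r=\kappa(2m+3)$, and let $i$ be the position of the head. The program first supplies the sign and the $m$ binary digits of $N$, and the processor stores them. The probe then moves $r$ steps to the left and back, and $r$ steps to the right and back. On each outward journey the processor records the letters read, except that from the first $\#$ onwards it records only $\#$. It thus obtains $u_{i-r},\dots,u_{i+r}$, padded with $\#$ beyond the ends of $u$. It keeps a copy of this segment, and arranges the two piles on two stacks with the head in its state.

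The processor now evaluates the formula in Lemma~\ref{lem:horner}. Each shallow operation takes a bounded number of steps. The digits $x'_0,x'_1,\dots$ are found by addition with carry as the $x_0,x_1,\dots$ are removed, and they are kept on a further stack until they are put back. Joining the piles gives the padded segment of $a^Nu$ in positions $i-r,\dots,i+r$. The processor subtracts the stored copy, taking the difference to be $0$ at padded positions. All this takes $O(m)$ steps. The program allows the maximum number needed, and the processor idles if it finishes early.

Finally the probe passes through the belt positions $i-r,\dots,i+r$, and the differences are written in turn. Those at padded positions are zero, and the others are written in the correct cells. By Lemma~\ref{lem:horner}, $a^Nu-u$ vanishes outside this range.
\end{proof}

\subsection{The alphabet and the generators}

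Fix the processor of Lemma~\ref{lem:program}, and put $K=4C_1$. Divide each belt position $p$ into the $K$ \emph{slots} $Kp,\dots,Kp+K-1$, so that the slots form the circle $\Z/2Kn\Z$. Each slot has one entry in each of the \emph{lanes} listed in Table~\ref{tab:lanes}. A nonblank entry of a signal lane is called a \emph{signal}, and a slot with a nonblank state entry is \emph{marked}.

\begin{table}[ht]
\begin{tabular}{l|l|l}
Lanes & Entries & Blank entry\\ \hline
a state lane and a history lane & a state, or $\varnothing$ & $\varnothing$\\
a storage lane for each stack & a letter of $\Lambda$ & the blank of $\Lambda$\\
a signal lane for each stack & a letter of $\Lambda$, or $\varnothing$ & $\varnothing$\\
two order lanes for each stack & a letter of $\Lambda$, or $\varnothing$ & $\varnothing$\\
two bit lanes $v$ and $w$ & an element of $\mathbb F_2$ & $0$\\ \hline
\end{tabular}
\smallskip
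\caption{The lanes of the workspace}\label{tab:lanes}
\end{table}

Let $B$ be the set of possible contents of a slot, and let $\Delta=A\times A\times B^{2K}$ be the set of possible contents of a cell. A word in $\Delta^+$ is a triple $(u,d,\omega)$, where $\omega$ is the \emph{workspace}; we write $\mathbf 0$ for the blank workspace. We identify each $x\in A$ with the letter having main entry $x$, difference entry $0$ and blank slots. This makes $\Gamma$ and $H$ subsets of $\Delta$, and identifies $u\in\Omega$ with $(u,0,\mathbf 0)$.

A \emph{gate} applies one permutation of $\Delta$, fixing $\Gamma$ pointwise, to every cell. A \emph{rotation} moves every entry of one lane from its slot $j$ to the slot $j+1$. Gates and rotations are local permutations, and there are finitely many of them. Let $F_0$ be the set of all of them. Two kinds of gate will be used repeatedly.
\begin{itemize}
\item A permutation of $B$ that fixes the blank content, applied in every slot, is a gate.
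\item An injective map between two sets of letters that contain marked slots extends to a gate which fixes all letters without marked slots.
\end{itemize}
The \emph{start gate} exchanges each letter having a head as its main entry and blank slots with the same letter carrying the initial state in its first upper slot. It fixes all other letters.

\begin{prop}\label{prop:sim}
For each program of length $T\geqslant1$ there is a word of length $O(T)$ in $F_0^{\pm1}$ with the following property. If $T\leqslant Kn/2$, $u\in\Omega_n$ and $d\in A^n$, then it maps $(u,d,\mathbf 0)$ to $(u,d+d',\mathbf 0)$, where $d'$ is the track written by the program when started at the upper position of the cell of the head.
\end{prop}

\begin{proof}
We begin with the start gate. From then on there is exactly one marked slot, and we number the slots so that it is slot $0$. For the moment, suppose that the lanes are indexed by $\Z$.

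A \emph{tick} is the following operation, performed for every stack. In each slot that holds a signal, exchange the signal with the storage entry; then rotate the signal lane by $1$. For a given stack, let $S_j$ be the letter that slot $j$ of the storage lane would finally hold if ticks were repeated indefinitely. A tick does not change the sequence $(S_j)$.

\medskip\noindent
\emph{Claim 1. Suppose that all signals lie in slots $j\geqslant1$. Placing a new signal $x$ in slot $0$ changes $S_0,S_1,\dots$ to $x,S_0,S_1,\dots$.}\quad
All signals move at the same speed, so the new one reaches each slot after all the others have passed. It leaves $x$ in slot $0$ and picks up $S_0$, leaves $S_0$ in slot $1$ and picks up $S_1$, and so on.

\medskip
We maintain the following conditions between steps of the processor. They hold after the start gate.
\begin{enumerate}
\item[(a)] The marked slot is the first slot of the position of the probe, and it holds the current state.
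\item[(b)] The order lanes are blank, and the history lane is blank in all slots $j\geqslant0$.
\item[(c)] All signals lie in slots $j\geqslant1$, and each stack, read from the top, is $S_0,S_1,\dots$.
\end{enumerate}

\noindent
\emph{Claim 2. One step can be simulated by a word of bounded length, depending only on the instruction, in such a way that} (a)--(c) \emph{are preserved.}\quad
By (c), the storage entries in slot $0$ are the top letters of the stacks. So the cell containing the marked slot has all the information needed for the step. We apply a gate which, in that slot, moves the old state to the history lane, writes the new state, and writes the letters to be pushed in the order lanes, with $\varnothing$ for an unused push. This is injective on the letters allowed by (a) and (b), since the old state is kept, and so it does extend to a gate.

Next we rotate the history, storage and signal lanes by $-1$. This removes the top letter of each stack, restores the condition on the history lane, and leaves all signals in slots $j\geqslant0$. After one tick they lie in slots $j\geqslant1$. We exchange the entries of the first order lanes and the signal lanes in the marked slot, and tick. We do the same with the second order lanes, and tick again. By Claim 1 the required letters have been pushed, and (b) and (c) hold.

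A write is performed by a gate that changes only the difference entry of the cell containing the marked slot. The probe is moved by rotating all lanes by $0$ or $\pm K$. This proves the claim.

\medskip
Each step moves a signal by $2$ and a storage or history entry by $-1$, relative to the marked slot. So during $T$ steps all nonblank entries stay in the slots $-T,\dots,2T$. These are distinct modulo $2Kn$, since $2Kn\geqslant4T$. Hence the same description is valid on the circle of slots.

Let $W$ be the word obtained, and let $W_0$ be the same word with the write gates omitted. The evolution of the workspace does not depend on the difference track. So there is a workspace $\omega$ such that, for all $d$, we have $W(u,d,\mathbf 0)=(u,d+d',\omega)$ and $W_0(u,d,\mathbf 0)=(u,d,\omega)$. Thus $W_0^{-1}W$ is as required.
\end{proof}

\begin{cor}\label{cor:long}
Let $M\geqslant1$ and $0\leqslant N<2^{2M}$. There is a word $W_{M,N}$ of length $O(M)$ in $F_0^{\pm1}$ that acts on $\Omega_n$ as $a^N$ for every $n>M$.
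\end{cor}

\begin{proof}
The programs of Lemma~\ref{lem:program} for $N$ and $-N$, with $m=2M$, have length at most $2C_1M<Kn/2$. So Proposition~\ref{prop:sim} applies to both. Let $u\in\Omega_n$ and $u'=a^Nu$. We apply the word for $N$, then the gate that adds the difference track to the main track, and then the word for $-N$. The effect is
\[ (u,0,\mathbf 0)\mapsto(u,u'-u,\mathbf 0)\mapsto(u',u'-u,\mathbf 0)\mapsto(u',0,\mathbf 0).\qedhere \]
\end{proof}

\subsection{Testing the length}

If $n\leqslant M$, then the workspace may overflow and we have no control over $W_{M,N}$. We therefore need a test that is correct for every $n$. It uses a nilpotent linear map, and is modelled on the familiar short words for unipotent matrices (compare \cite{LMR}).

\begin{lem}\label{lem:test}
For $M\geqslant1$ there is a word $\tau_M$ of length $O(M)$ in $F_0^{\pm1}$ that acts on $\Omega_n$ by flipping the bit $b$ of the head if $n>M$, and acts trivially on $\Omega_n$ if $n\leqslant M$.
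\end{lem}

\begin{proof}
Apply the start gate, and number the slots by $[2Kn]$, beginning at the marked slot. View the bit lanes $v$ and $w$ as vectors over $\mathbb F_2$, with standard basis $e_0,\dots,e_{2Kn-1}$. Let $\nu$ be the linear map with $\nu e_j=e_{j+1}$ for $j<2Kn-1$ and $\nu e_{2Kn-1}=0$. The map
\[ \Phi:(v,w)\mapsto(w+\nu v,\ v) \]
is a word of length four: rotate $v$, add $v$ to $w$ in every unmarked slot, rotate $v$ back, and exchange the two lanes. The map $\Theta:(v,w)\mapsto(v+e_0,w)$ is effected by a gate.

Define polynomials in $\mathbb F_2[X]$ by $f_{-1}=0$, $f_0=1$ and $f_{j+1}=Xf_j+f_{j-1}$. Then $\Phi^j(e_0,0)=(f_j(\nu)e_0,f_{j-1}(\nu)e_0)$. Put $t=2KM$. Since $f_j$ is monic of degree $j$, there are $c_0,\dots,c_t\in[2]$ with $X^t=\sum_{j=0}^tc_jf_j$. These do not depend on $n$. By linearity, the word
\[ \Theta^{c_0}\,\Phi\,\Theta^{c_1}\,\Phi\cdots\Phi\,\Theta^{c_t} \]
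takes $(0,0)$ to a pair with $v=\nu^te_0$. This vector is $e_t$ if $n>M$, and is $0$ otherwise. After rotating $v$ by $-t$, we have $v=e_0$ if $n>M$ and $v=0$ otherwise.

Let $Y$ be the whole word used so far, including the start gate. Its effect on the workspace does not depend on $b$. Let $\chi$ be the gate that flips $b$ in each cell whose main entry is a head and whose first upper slot has $v$-entry $1$. Then $\tau_M=Y^{-1}\chi Y$ is as required.
\end{proof}

\section{Cascading the powers of the counter}\label{sec:cascade}

Let $\psi$ be the machine that replaces the bit $c$ of the head by $c+b$ modulo $2$, and put $F=F_0\cup\{a,\psi\}$. This is a finite subset of the group $\mathcal K$ of Proposition~\ref{prop:embed}. From here on, all equations between words are equations between permutations of the whole of $\mathcal D$.

\begin{prop}\label{prop:block}
Let $M\geqslant1$, and let $N$ be a multiple of $2^M$ with $0\leqslant N<2^{2M}$. Then $\|a^N\|_F=O(M)$, with an absolute implied constant.
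\end{prop}

\begin{proof}
Put $\varphi=\psi\,\tau_M^{-1}\,\psi\,\tau_M$ and $W=W_{M,N/2}$. Both words have length $O(M)$.

\medskip\noindent
\emph{Claim 1. The element $\varphi$ acts as $\iota$ on $\Omega_n$ for $n>M$, and fixes every other element of $\mathcal D$.}\quad
By Lemma~\ref{lem:test}, $\tau_M$ permutes $\Omega$, so it also permutes $\mathcal D\setminus\Omega$. On that set $\psi$ is trivial, and hence so is $\varphi$. On $\Omega_n$ the element $\tau_M$ adds a constant $\theta$ to $b$, where $\theta=1$ if and only if $n>M$. So $\varphi$ restores $b$ and adds $(b+\theta)+b=\theta$ to $c$.

\medskip\noindent
\emph{Claim 2. We have $a^N=W\varphi W^{-1}\varphi$.}\quad
Let $\mathcal L=\bigcup_{n>M}\Omega_n$. By Corollary~\ref{cor:long}, $W$ acts on $\mathcal L$ as $a^{N/2}$. By Claim 1 and Lemma~\ref{lem:cut}(4), the right side acts on $\mathcal L$ as
\[ a^{N/2}\,\iota\,a^{-N/2}\,\iota=a^N. \]
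Since $W$ permutes $\mathcal L$, it permutes $\mathcal D\setminus\mathcal L$. There $\varphi$ is trivial, and so the right side is trivial. The left side is also trivial there. Indeed, $a$ fixes every element outside $\Omega'$. A word in $\Omega'$ of length at most $M$ represents an element of size less than $M$, which is fixed by $a^{2^M}$ by Lemma~\ref{lem:cut}(3). This proves Claim 2, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The element $a\in\mathcal K$ has infinite order by Lemma~\ref{lem:cut}(3). Let $N\geqslant2$ have binary expansion $\sum_id_i2^i$, and put
\[ N_j=\sum_{2^j\leqslant i<2^{j+1}}d_i2^i\qquad(j\geqslant0). \]
Then $N=d_0+\sum_jN_j$, and $N_j=0$ unless $2^j\leqslant\log N$. Proposition~\ref{prop:block} applies to $N_j$ with $M=2^j$. Hence
\[ \|a^N\|_F\leqslant1+\sum_{2^j\leqslant\log N}O(2^j)=O(\log N). \]
By Proposition~\ref{prop:embed}, $\mathcal K$ embeds in the automorphism group of some full shift. By Lemma~\ref{lem:KR}, it therefore embeds in $\aut(\Sigma^\Z)$ whenever $|\Sigma|\geqslant2$. The images of $F$ and $a$ have the required properties.
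\end{proof}

It remains to deduce the corollaries. An injective homomorphism takes a logarithmically distorted element to a logarithmically distorted element, and we use this in each case.

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Take the subgroup $\langle F\rangle$ from Theorem~\ref{thm:main}. If it embeds in $\aut(X)$, then $X$ has positive entropy by Theorem~\ref{thm:CFKP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sofic}]
A subshift of positive entropy is uncountable. So if $X$ is sofic of positive entropy, then Lemma~\ref{lem:KR} and Theorem~\ref{thm:main} give a logarithmically distorted element of $\aut(X)$. The converse is Theorem~\ref{thm:CFKP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By Lemma~\ref{lem:univ}, this group contains a copy of the subgroup $\langle F\rangle$ from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
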